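\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Main results}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\HS}{\mathrm{HS}}
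\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Tm}{T_{\mathrm m}}
\newcommand{\Td}{T_{\mathrm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\wick}[1]{{:}#1{:}}

\title[Boundary-driven chains at the optimal anharmonicity scale]{Entropy decay for boundary-driven chains\\ at the optimal scale of anharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a pinned chain of $N$ oscillators whose ends are coupled to Langevin thermostats at arbitrary positive temperatures. We prove hypercontractivity, a boundary space-time logarithmic Sobolev inequality and relative-entropy decay on the time scale $N^3$, provided that the Hessian of the anharmonic potential is at most a small constant times $N^{-2}$. Nothing is assumed about third derivatives. The best previous result required both the Hessian and its Lipschitz constant to be $O(N^{-3})$. The scale $N^{-2}$ is optimal: a Hessian of size $\delta$ can lengthen the relaxation time by a factor $\exp(cN\sqrt\delta)$. The proof compares the chain, through a boundary control, with a modified dynamics whose invariant measure is explicit. The cost of the control is estimated by resonance integrals for the infinite lattice.
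\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A chain of oscillators whose ends are held at different temperatures is a basic microscopic model of heat conduction. Once the forces are nonlinear, its invariant measure, the non-equilibrium steady state (NESS), has no closed form. Moreover, noise and friction act on only two coordinates. We ask how large a perturbation of the homogeneous harmonic chain can be without changing the time scale of relaxation.

Let $N\ge2$ and $z=(q,p)\in\R^N\times\R^N$. The potential energy is
\[
 V(q)=\frac\nu2\sum_{i=1}^Nq_i^2+\frac\kappa2\sum_{i=0}^N(q_{i+1}-q_i)^2+W(q),
 \qquad q_0=q_{N+1}=0,
\]
where $\nu,\kappa>0$ and $W$ is a smooth nearest-neighbor perturbation, which may depend on $N$. Given a friction $\gamma>0$ and temperatures $T_1,T_N$, the chain evolves by
\begin{equation}\label{eq:SDE}
\begin{aligned}
 \dd q_i&=p_i\dd t, &&1\le i\le N,\\
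 \dd p_i&=-\partial_{q_i}V(q)\dd t, &&1<i<N,\\
 \dd p_i&=-\partial_{q_i}V(q)\dd t-\gamma p_i\dd t+\sqrt{2\gamma T_i}\dd\mathsf B^i_t, &&i\in\{1,N\},
\end{aligned}
\end{equation}
with independent Brownian motions $\mathsf B^1,\mathsf B^N$. Write $\pi$ for the NESS, $\cP_t$ for the semigroup, $\cP_t^*$ for its action on densities with respect to $\pi$, and
\[
 \delta_N=\sup_q\norm{\nabla^2W(q)}_{\mathrm{op}} .
\]

For $W=0$ the relaxation time is of order $N^3$ \cite{BM}. Lu \cite{Lu} showed that entropy still decays on this time scale under two conditions: $N^3\delta_N$ is small, and $N^3\Lambda_N$ is bounded, where $\Lambda_N$ is the Lipschitz constant of $\nabla^2W$ in Hilbert--Schmidt norm. The result is expressed there as a space-time logarithmic Sobolev inequality (LSI) for the boundary Fisher information $\cI_\partial$. We remove the second condition and weaken the first to the optimal power of $N$.

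\begin{informaltheorem}[informal]
All constants below are independent of $N$, and $T_1-T_N$ need not be small.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item \emph{Relaxation.} If $N^2\delta_N$ is small enough, then for $T_*=\tau_*N^3$,
\[
 \norm{\cP_{T_*}}_{L^2(\pi)\to L^4(\pi)}=1,\qquad
 \Ent_\pi(f)\le2\int_0^{T_*}\cI_\partial(\cP_t^*f)\dd t .
\]
\item \emph{Optimality.} For each $\delta\le1$ there is a perturbation with $\delta_N\le\delta$ for which the second inequality requires $T_*\ge cN^3e^{cN\sqrt\delta}$.
\item \emph{Fluctuations.} Under the hypothesis of \textup{(A)}, Lipschitz observables have dimension-free Gaussian tails under $\pi$. The full-gradient LSI holds with constant $C\exp(CN^3\delta_N)$.
\end{enumerate}
\end{informaltheorem}

By (B), the condition in (A) cannot be replaced by $\delta_N\le a_N$ for any sequence with $N^2a_N\to\infty$. Two questions are left open. We do not treat $N^2\delta_N$ bounded but large. We also do not know whether the full-gradient LSI constant stays bounded when $N^3\delta_N\to\infty$; in that range (C) gives only its consequence for concentration.

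The exponent $3$ in \cite{Lu} comes from synchronous coupling, where a perturbation of size $\delta_N$ competes with a damping rate $N^{-3}$. The exponent $2$ has a different origin. The slowest waves cross the chain in time $N^2$, and a boundary control can absorb them on arrival, whereas a thermostat reflects them almost completely. Hence the chain can be made to follow any approximate trajectory as long as $N^2\delta_N$ is small. We let it follow a \emph{reference dynamics} that has an explicit, uniformly log-concave invariant measure. The two drifts differ by a defect of size $\delta_N$ at each site. Estimated by its size alone, the defect would cost a control energy $N^2\delta_N^2$ per unit time, which is too large by a factor $N$. We recover this factor from the oscillation of the defect along the free flow.

Section~\ref{sec:model} states the results precisely. Section~\ref{sec:harmonic} concerns harmonic chains, and Section~\ref{sec:reference} constructs the reference dynamics and bounds its defect. Result~(A) is proved in Section~\ref{sec:proof}, and Results~(B) and~(C) in Section~\ref{sec:rest}. The appendix contains a Harnack inequality.

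\subsection*{Related work}
The Gaussian NESS of the harmonic chain was found by Rieder, Lebowitz and Lieb \cite{RLL}; pinned chains were treated by Nakazawa \cite{Nak}. For anharmonic chains of fixed length, existence, uniqueness and exponential convergence are known under general hypotheses \cite{EPR,RT,CEHR}. Porretta and Redaelli \cite{PR} recently obtained smoothing and decay estimates, also in fixed dimension, for drifts that are only Lipschitz.

Much less is known about the dependence on $N$. Becker and Menegaki \cite{BM} determined the spectral gap of harmonic networks and showed that an impurity can make it exponentially small. Result~(B) is a quantitative form of their localization mechanism. Menegaki \cite{Men} proved convergence at rate $cN^{-3}$, with polynomial prefactors, for Hessians of order $N^{-9/2}$. The closest work, and to our knowledge the strongest, is \cite{Lu}. Besides the result described above, it proves the dimension-free full-gradient LSI for small $N^3\delta_N$. Two of its statements are not superseded here: that LSI for inhomogeneous reference chains, and an entropy bound between transition kernels without additive defect. For functional inequalities for other non-explicit steady states see \cite{MW,HKMR}. For the space-time LSI and hypercontractivity of Langevin dynamics at equilibrium see \cite{LL}.

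Several ideas in the proof are borrowed. Coupling through a control of the noise is used in \cite{ATW,HMS}, and combining an entropy with a Wasserstein shift is the principle of \cite{AC}. The conditioning on all but $2N$ directions of the noise in the appendix comes from \cite{Lu}; we combine it with Ramer's formula \cite{Ram} and accept a small additive defect in place of a bound on $\Lambda_N$. The passage from an $L^2\to L^4$ norm near one to hypercontractivity follows Wang \cite{Wang}. The resonance integrals of Section~\ref{sec:harmonic} are of the type met in phonon kinetic theory \cite{ALS,GLM}.

\subsection*{Use of AI tools}
This paper, including its proofs, was written by a language model.

\section{The model and main results}\label{sec:model}

\subsection{Boundary-driven oscillator chains}
We assume $0<\underline T\le T_1,T_N\le\overline T$. The constants $c,C$ depend only on $\nu,\kappa,\gamma,\underline T,\overline T$. Put $\mathsf a=\nu+2\kappa$, and let $K$ be the $N\times N$ tridiagonal matrix with diagonal entries $\mathsf a$ and off-diagonal entries $-\kappa$. With $\Gamma=\gamma(e_1e_1^\top+e_Ne_N^\top)$, set
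\[
 A=\begin{pmatrix}0&I\\-K&-\Gamma\end{pmatrix},\qquad
 B=\begin{pmatrix}0&0\\ \sqrt{2\gamma T_1}\,e_1&\sqrt{2\gamma T_N}\,e_N\end{pmatrix},\qquad
 b(z)=Az-\binom0{\nabla W(q)} .
\]
Then \eqref{eq:SDE} reads $\dd Z=b(Z)\dd t+B\dd\mathsf B$.

We write $\KL(\mu\mid\mu')$ for relative entropy and $\cW$ for the Euclidean quadratic Wasserstein distance. In such expressions a random vector stands for its law. For a density $f$ with respect to $\pi$, let $\Ent_\pi(f)=\KL(f\pi\mid\pi)$ and
\[
 \cI_\partial(f)=4\gamma\sum_{i\in\{1,N\}}T_i\int|\partial_{p_i}\sqrt f|^2\dd\pi,\qquad
 \cI_{\mathrm{full}}(f)=4\int|\nabla\sqrt f|^2\dd\pi .
\]
Both forms are understood as closures from $C_c^\infty$. We use the standard entropy-dissipation identity (\cite{FJ}; see \cite[Lemma~2.1]{Lu}): if $\Ent_\pi(f)<\infty$, then
\begin{equation}\label{eq:dissipation}
 \Ent_\pi(f)-\Ent_\pi(\cP_T^*f)=\int_0^T\cI_\partial(\cP_t^*f)\dd t .
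\end{equation}

We also use two standard consequences of Girsanov's theorem \cite{Fol,Leh}. Let $b_0$ be a locally Lipschitz drift of linear growth, and suppose that $\dd X=b_0(X)\dd t+B\dd\mathsf B$ has an invariant law $\varrho$. A \emph{controlled solution} solves
\[
 \dd X=b_0(X)\dd t+B(w_t\dd t+\dd\mathsf B),
\]
where $w$ is adapted to a filtration in which $\mathsf B$ is a Brownian motion. Its \emph{energy} is $\E\int|w|^2\dd t$.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item Given the past up to time $s$, the relative entropy of a controlled path on $[s,t]$, with respect to the uncontrolled path from the same point, is at most half the conditional energy. In particular, $\KL(X_t\mid\varrho)\le\KL(X_s\mid\varrho)+\frac12\E\int_s^t|w|^2$.
\item A path law on $[s,t]$ with finite entropy relative to the stationary path law is the law of a controlled solution. That entropy equals $\KL(X_s\mid\varrho)+\frac12\E\int_s^t|w|^2$.
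\end{enumerate}

\subsection{The boundary space-time LSI}

\begin{assump}[Weak anharmonicity]\label{ass:weak}
The function $W$ is smooth, $\partial_{q_i}\partial_{q_j}W=0$ for $|i-j|>1$, and $N^2\delta_N\le\theta_0$.
\end{assump}

For example, $W=\theta N^{-2}\bigl(\sum_iU_i(q_i)+\sum_iR_i(q_{i+1}-q_i)\bigr)$ is allowed if the functions $U_i,R_i$ are smooth, $|U_i''|,|R_i''|\le1$, and $|\theta|\le\theta_0/5$.

\begin{theorem}[Relaxation in time $N^3$]\label{thm:main}
There are $\theta_0,\tau_*>0$, depending only on $\nu,\kappa,\gamma,\underline T,\overline T$, such that the following holds for every $N\ge2$ under Assumption~\ref{ass:weak}. The chain has a unique invariant probability measure $\pi$, with a smooth positive density. With $T_*=\tau_*N^3$,
\begin{equation}\label{eq:hyper}
 \norm{\cP_{T_*}}_{L^2(\pi)\to L^4(\pi)}=1 ,
\end{equation}
and every density $f$ of finite entropy satisfies
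\begin{align}
 \Ent_\pi(f)&\le2\int_0^{T_*}\cI_\partial(\cP_t^*f)\dd t,\label{eq:stlsi}\\
 \Ent_\pi(\cP_t^*f)&\le2^{1-t/T_*}\Ent_\pi(f),\qquad t\ge0.\label{eq:decay}
\end{align}
\end{theorem}

Here is the plan of the proof. We construct a drift $b'$ close to $b$ that preserves a uniformly log-concave measure $\rho$. A \emph{pseudo-orbit} follows $b'$ and makes a small jump every $N^2$ units of time. Jumps along optimal transport maps reduce the entropy relative to $\rho$ at rate $N^{-3}$. Proposition~\ref{prop:shadow} shows that a boundary control keeps the chain close to a pseudo-orbit. Over a time $N^3$, the defect $b'-b$ adds only $O(\theta_0^2)$ to the energy of this control. This gives entropy contraction up to an additive error $O(\theta_0^2)$. By duality an $L^2\to L^4$ norm is then close to one, and the error can be removed.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $N\ge3$ and $0\le\delta\le1$. There is a quadratic on-site potential $W$ with $\delta_N\le\delta$ such that, if $\Ent_\pi(\cP_T^*f)\le\frac12\Ent_\pi(f)$ for all densities $f$, then $T\ge cN^3e^{cN\sqrt\delta}$.
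\end{theorem}

By \eqref{eq:dissipation}, the hypothesis on $T$ is equivalent to \eqref{eq:stlsi} with window $T$.

\subsection{Concentration and the full-gradient LSI}

\begin{theorem}[Static estimates]\label{thm:static}
Under the hypotheses of Theorem~\ref{thm:main}:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\cW(\mu,\pi)^2\le C(1+\KL(\mu\mid\pi))$ for every probability measure $\mu$. Every $1$-Lipschitz function $\phi$ satisfies $\pi(\phi-\int\phi\dd\pi\ge r)\le3e^{-cr^2}$ for $r\ge0$.
\item $\Ent_\pi(f)\le Ce^{CN^3\delta_N}\,\cI_{\mathrm{full}}(f)$ for every density $f$.
\end{enumerate}
\end{theorem}

Until Section~\ref{sec:rest} we write $\theta=\theta_0$ and $\delta=\theta N^{-2}$, so that $\delta_N\le\delta$. We decrease $\theta$ finitely many times, and the constants $c,C$ do not depend on it.

\section{Estimates for harmonic chains}\label{sec:harmonic}

We compare the chain with the infinite lattice. On sequences indexed by $\Z$ put
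\[
 (\sS x)_i=x_{i+1},\quad D=\sS-\sS^{-1},\quad K_\infty=\mathsf a-\kappa(\sS+\sS^{-1}),\quad
 A_\infty=\begin{pmatrix}0&I\\-K_\infty&0\end{pmatrix}.
\]
Let $R$ be the restriction to $\{1,\dots,N\}$, so that $R^\top$ is extension by zero. The operators $R$ and $D$ act on positions and momenta separately. Then
\begin{equation}\label{eq:trace}
 RA_\infty=AR+B\mathsf t,\qquad
 \mathsf t(q,p)=\Bigl(\frac{\kappa q_0+\gamma p_1}{\sqrt{2\gamma T_1}},\ \frac{\kappa q_{N+1}+\gamma p_N}{\sqrt{2\gamma T_N}}\Bigr).
\end{equation}
Thus a free wave on $\Z$ restricts to a controlled solution of the harmonic chain.

The harmonic energy is comparable to $|z|^2$. It is conserved by $e^{tA_\infty}$ and decreased by $e^{tA}$. The energy balance also shows that a solution of $\dot x=Ax-(0,K_tx^q)+Bu$ with $\norm{K_t}\le\delta$ satisfies
\begin{equation}\label{eq:energy}
 |x_t|^2\le Ce^{C\delta t}\Bigl(|x_0|^2+\int_0^t|u|^2\Bigr).
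\end{equation}
Conjugating the banded matrices $A,A_\infty$ by $\diag(e^{\pm i})$ gives the propagation bound
\begin{equation}\label{eq:speed}
 |e^{tA}(i,j)|+|e^{tA_\infty}(i,j)|\le Ce^{C|t|-|i-j|}.
\end{equation}

Let $d_i=\min\{i,N+1-i\}$. For vectors and matrices whose rows are indexed by sites, define
\[
 |x|_\flat^2=\sum_i\min\{d_i^4,N^3\}\,|x_i|^2,\qquad \norm M_\flat^2=\sum_j|Me_j|_\flat^2 .
\]
We call $M$ a \emph{corner matrix} if $|M_{ij}|\le Ce^{-c(d_i+d_j)}$. In that case $\norm M_\flat\le C$.

\subsection{The stationary covariance}
Put $\Tm=(T_1+T_N)/2$, $\Td=(T_1-T_N)/2$ and $\beta=1/\Tm$. Define $\alpha>0$ by $2\cosh\alpha=\mathsf a/\kappa+\kappa/\gamma^2$, and set
\[
 \sJ_\infty=\frac{\Td}\gamma\sum_{m\ge1}e^{-\alpha m}(\sS^m-\sS^{-m}),\qquad
 \Sigma_\infty=\begin{pmatrix}\Tm K_\infty^{-1}&\sJ_\infty\\-\sJ_\infty&\Tm I\end{pmatrix}.
\]
The matrix $A$ is Hurwitz \cite[Section~3]{Lu}, so the harmonic NESS has covariance $\Sigma=\int_0^\infty e^{tA}BB^\top e^{tA^\top}\dd t$. The next lemma is the computation of \cite{RLL} for our boundary conditions.

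\begin{lemma}\label{lem:RLL}
We have
\[
 \Sigma=\begin{pmatrix}\Tm K^{-1}+\sH&\sJ\\-\sJ&\Tm I+\sH'\end{pmatrix},
\]
where $\sJ$ is antisymmetric and $\sH$, $\sH'$, $\sJ-R\sJ_\infty R^\top$ and $\Sigma-R\Sigma_\infty R^\top$ are corner matrices. Moreover $cI\le\Sigma\le CI$ and $cI\le\Sigma_\infty\le CI$.
\end{lemma}

\begin{proof}
Let $\varphi$ be odd, with $\varphi(m)=\frac{\Td}\gamma\sinh((N-m)\alpha)/\sinh(N\alpha)$ for $1\le m\le N$. Put $\mathsf h(m)=\frac\gamma\kappa\varphi(m-1)$ for $1\le m\le N+1$, and extend it by $\mathsf h(2N+2-m)=-\mathsf h(m)$. Let $\mathsf h'(m)=\mathsf a\mathsf h(m)-\kappa\mathsf h(m-1)-\kappa\mathsf h(m+1)$. Take
\[
 \sJ_{ij}=\varphi(j-i),\qquad \sH_{ij}=\mathsf h(i+j),\qquad \sH'_{ij}=\mathsf h'(i+j).
\]
The equation $A\Sigma+\Sigma A^\top=-BB^\top$ amounts to
\[
 \sH'=\sH K+\sJ\Gamma,\qquad
 \sJ K-K\sJ=\Gamma\sH'+\sH'\Gamma-2\gamma\Td(e_1e_1^\top-e_Ne_N^\top).
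\]
The first identity holds because $\kappa\mathsf h(i)+\gamma\varphi(1-i)=0$ and $\kappa\mathsf h(i+N+1)+\gamma\varphi(N-i)=0$. In the second, only the boundary rows and columns are nonzero. They agree if $-\kappa\varphi(j)=\gamma\mathsf h'(j+1)-\gamma\Td\mathbf 1_{j=1}$ for $1\le j\le N$, which follows from the choice of $\alpha$.

The corner bounds follow from these formulas and from the method of images for $K^{-1}$. The integral defining $\Sigma$ is monotone in both temperatures, so $\Sigma$ lies between $\underline T\diag(K^{-1},I)$ and $\overline T\diag(K^{-1},I)$. Testing on vectors supported near the middle of the chain and letting $N\to\infty$ gives the bounds on $\Sigma_\infty$.
\end{proof}

The next lemma will absorb the quadratic part of $W$. We write $\Sym M=M+M^\top$.

\begin{lemma}[Quadratic perturbations]\label{lem:quadratic}
Let $\bar K$ be symmetric and tridiagonal with $\norm{\bar K}\le\delta$. Let $K'=K+\bar K$, and let $A'$ be $A$ with $K$ replaced by $K'$. There is an antisymmetric matrix $\sJ_1$, with entries $O(\delta)$, such that
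\[
 \Sigma'=\begin{pmatrix}\Tm K'^{-1}+\sH&\sJ+\sJ_1\\-\sJ-\sJ_1&\Tm I+\sH'\end{pmatrix}
\]
satisfies $\norm{\Sigma'-\Sigma}_{\HS}\le CN\delta$ and $\Sym(A'\Sigma')+BB^\top=\Sym\mathcal R$, where $\norm{\mathcal R}_\flat\le C\sqrt N\delta$.
\end{lemma}

\begin{proof}
Extend $\bar K$ by zero to $\Z^2$. Let $x$ and $y$ denote left and right multiplication of matrices by $\sS$. Then
\[
 [\sS+\sS^{-1},\,\cdot\,]=(x-y)\bigl(1-(xy)^{-1}\bigr),\qquad
 [\sS^m-\sS^{-m},\,\cdot\,]=(x^m-y^m)\bigl(1+(xy)^{-m}\bigr).
\]
Hence
\[
 M=-\frac{\Td}{\kappa\gamma}\sum_{m\ge1}e^{-\alpha m}\sum_{l\ge0}(xy)^{-l}\bigl(1+(xy)^{-m}\bigr)\frac{x^m-y^m}{x-y}\,\bar K
\]
solves $[K_\infty,M]+[\bar K,\sJ_\infty]=0$. The matrix $\frac{x^m-y^m}{x-y}\bar K$ has three nonzero diagonals and entries at most $m\delta$. The sum over $l$ runs along an antidiagonal, so it meets each diagonal at most once. Therefore $M$ has entries $O(\delta)$. Since $[\bar K,\sJ_\infty]$ is symmetric, we may replace $M$ by its antisymmetric part.

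Put $\sJ_1=RMR^\top$ and $\mathsf E=RK_\infty MR^\top-K\sJ_1$. The matrix $\mathsf E$ is supported in rows $1$ and $N$ and has entries $O(\delta)$. Restricting the equation for $M$ gives $\Sym(K\sJ_1+\mathsf E+\bar KR\sJ_\infty R^\top)=0$. Block multiplication now gives the stated identity with
\[
 \mathcal R=\begin{pmatrix}0&0\\ \Gamma\sJ_1-\bar K\sH&\ \mathsf E-\bar K(\sJ-R\sJ_\infty R^\top)-\bar K\sJ_1\end{pmatrix}.
\]
The terms $\Gamma\sJ_1$ and $\mathsf E$ have $\flat$-norm $O(\sqrt N\delta)$, and the corner terms have $\flat$-norm $O(\delta)$. Finally $\norm{\bar K\sJ_1}_\flat\le CN^{3/2}\cdot N\delta^2=C\theta\sqrt N\delta$.
\end{proof}

\subsection{Outgoing waves}
Fix a time horizon $T$. For a random source $\sff_t\in\ell^2(\Z;\R^2)$ and a random field $\mathbf e_t$, put
\[
 (\cG\sff)_t=\int_0^te^{(t-s)A_\infty}D\sff_s\dd s,\qquad
 \tnorm{\mathbf e}^2=\E\int_0^T\bigl(|\mathsf t\mathbf e_t|^2+N^{-1}|R\mathbf e_t|^2\bigr)\dd t .
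\]
By \eqref{eq:trace}, $R\cG\sff$ solves the harmonic chain with forcing $RD\sff$ and control $\mathsf t\cG\sff$. This control lets waves leave the chain without reflection.

\begin{lemma}[Outgoing control]\label{lem:outgoing}
Uniformly in $T$,
\begin{equation}\label{eq:outgoing}
 \tnorm{\cG\sff}\le C\sum_{j\in\Z}\Bigl(\E\int_0^T|\sff_{t,j}|^2\dd t\Bigr)^{1/2}.
\end{equation}
There is a linear map $\sQ:\R^{2N}\to\ell^2(\Z;\R^2)$ with $RD\sQ=I$ such that
\begin{equation}\label{eq:Q}
 \tnorm{\cG\sQ x}^2\le C\,\E\int_0^T|x_t|_\flat^2\dd t\le CN^3\,\E\int_0^T|x_t|^2\dd t .
\end{equation}
\end{lemma}

\begin{proof}
For $\operatorname{Re}s>0$, let $\lambda$ be the root of $\kappa(\lambda+\lambda^{-1})=\mathsf a+s^2$ with $|\lambda|<1$. Then $(s^2+K_\infty)^{-1}$ has kernel $\lambda^{|i-j|}/(\kappa(\lambda^{-1}-\lambda))$. Therefore $(s^2+K_\infty)^{-1}D$ has kernel $-\kappa^{-1}\sgn(i-j)\lambda^{|i-j|}$. Since $|s^2\lambda|\le C$, all entries of $(s-A_\infty)^{-1}D$ are bounded, uniformly in $s$. By Plancherel's theorem, the norm of $\cG\sff$ in $L^2(\mathbb P\otimes\dd t)$ at any one site is bounded by the right side of \eqref{eq:outgoing}. This proves \eqref{eq:outgoing}.

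For $i\le(N+1)/2$ let $\sQ e_i=-\sum e_{i-1-2l}$, summed over $l\ge0$ with $i-1-2l\ge0$. Use the mirror formula, with the opposite sign, for the other sites. Then $RD\sQ e_i=e_i$, and $\sQ e_i$ has at most $d_i$ terms. Now \eqref{eq:Q} follows from \eqref{eq:outgoing} and Cauchy--Schwarz, because $\sum_id_i^2/\min\{d_i^4,N^3\}\le C$.
\end{proof}

\subsection{Dispersion and resonances}
Let $Y_0$ be the centered Gaussian field on $\Z$ with covariance $\Sigma_\infty$, and let $Y_t=e^{tA_\infty}Y_0$. This process is stationary, because $\Sym(A_\infty\Sigma_\infty)=0$. For $\xi=(\sigma,k)\in\{\pm1\}\times(\R/2\pi\Z)$ put
\[
 \omega(k)=\sqrt{\mathsf a-2\kappa\cos k},\qquad \Omega(\xi)=\sigma\omega(k),\qquad v(\xi)=\sigma\omega'(k).
\]
Note that $\sin k=\sigma v\omega/\kappa$. For a linear functional $\ell=(\ell^q,\ell^p)$ let $\hat\ell(\xi)=\sum_j(\ell^q_j+i\Omega\ell^p_j)e^{ijk}$. Then
\begin{equation}\label{eq:spectral}
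 \E[(\ell\cdot Y_t)(m\cdot Y_0)]=\sum_\sigma\int\hat\ell\,\overline{\hat m}\,e^{it\Omega}\,\mathsf n\,\frac{\dd k}{2\pi},\qquad
 \mathsf n=\frac{\Tm}{2\omega^2}-\frac{\mathfrak z}{2\Omega},\quad
 \mathfrak z=\frac{\Td}\gamma\,\frac{\sin k}{\cosh\alpha-\cos k}.
\end{equation}
Here $c\le\mathsf n\le C$ by Lemma~\ref{lem:RLL}.

For a functional $\ell$ of the positions, put $G\ell=(-\beta\sJ_\infty\ell,0)$. Substitution in \eqref{eq:spectral} shows that
\begin{equation}\label{eq:g}
 \widehat{\Sigma_\infty^{-1}G\ell}=g\,\hat\ell,\qquad g=\frac{i\beta\mathfrak z}{2\mathsf n}=i\sigma v\,g_0(\omega,v).
\end{equation}
The function $g_0$ is bounded and Lipschitz on the set of values of $(\omega,v)$. Indeed, $\mathfrak z$ equals $\sigma v$ times a smooth function of $\omega$.

Let $\omega_-$ and $\omega_+$ be the minimum and maximum of $\omega$. Put $\omega_*^2=\omega_-\omega_+$ and $\Psi(\omega)=\omega-\omega_*^2/\omega$. A direct computation gives
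\begin{equation}\label{eq:curve}
 4\omega'^2=(\omega_+-\omega_-)^2-\Psi(\omega)^2,\qquad \omega''=-\tfrac14\Psi(\omega)\Psi'(\omega).
\end{equation}
Thus two waves have equal speeds exactly when their frequencies are equal or have product $\omega_*^2$. Also $\omega''$ has the sign of $\omega_*-\omega$. Its two zeros are simple, and $\omega'\ne0$ there.

\begin{lemma}[Dispersion]\label{lem:dispersion}
Let $\lambda(k)$ have supremum and total variation at most $1$, and let $\mathsf c_t(j)=\int\lambda(k)e^{i(jk+t\omega(k))}\dd k$. If $\lambda$ is supported in a set of measure $\epsilon$, then
\begin{equation}\label{eq:l5}
 \int_\R\sum_j|\mathsf c_t(j)|^5\dd t\le C\epsilon^{2/3}.
\end{equation}
Moreover, $\norm{Re^{tA_\infty}R^\top}_{\HS}\le CN|t|^{-1/2}$ for $t\ne0$.
\end{lemma}

\begin{proof}
We use $\norm{\mathsf c}_5^5\le\norm{\mathsf c}_\infty^3\norm{\mathsf c}_2^2$ and van der Corput's lemma \cite[Chapter~VIII]{Stein}. Let $|t|\ge1$. The part of $\lambda$ within distance $c|t|^{-1/5}$ of the zeros of $\omega''$ gives $\norm{\mathsf c}_\infty\le C|t|^{-1/3}$ and $\norm{\mathsf c}_2^2\le C|t|^{-1/5}$. The remaining part gives $\norm{\mathsf c}_\infty\le C|t|^{-2/5}$ and $\norm{\mathsf c}_2\le C$. Hence $\norm{\mathsf c_t}_5^5\le C|t|^{-6/5}$. Trivially $\norm{\mathsf c_t}_5^5\le C\epsilon^4$ for all $t$. Integrating the smaller of the two bounds gives \eqref{eq:l5}.

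If $|j|\le c|t|$, the phase is not stationary near the zeros of $\omega''$, so $|\mathsf c_t(j)|\le C|t|^{-1/2}$. This proves the last claim for $|t|\ge CN$. For smaller $|t|$, use the bound $C\sqrt N$.
\end{proof}

Now let $n\in\{3,4\}$, and fix signs $\sigma_1,\dots,\sigma_n$ and a total momentum $k_0$. In the next lemma, integrals are over $k_1,\dots,k_{n-1}$, with $k_n=k_0-k_1-\dots-k_{n-1}$. We write $v_a=v(\xi_a)$, $\omega_a=\omega(k_a)$ and
\[
 \mathbf\Omega=\sum_a\Omega(\xi_a),\qquad \Delta=\max_{a,a'}|v_a-v_{a'}|,\qquad \bar v=\max_a|v_a| .
\]

\begin{lemma}[Resonances]\label{lem:resonance}
The following bounds are uniform in $k_0$ and $t\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\sum\sigma_a\ne0$, then $\int\min\{t^2,\mathbf\Omega^{-2}\}\le Ct$.
\item If $n=4$ and $\sum\sigma_a=0$, then $\int(\Delta/\bar v+|\mathbf\Omega|)\min\{t^2,\mathbf\Omega^{-2}\}\le Ct$, and
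\begin{equation}\label{eq:cancel}
 \Bigl|\sum_ag(\xi_a)\Bigr|\le C\Delta+C\bar v\bigl(\sqrt\Delta+|\mathbf\Omega|\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that $\{|\mathbf\Omega|\le\varepsilon\}$ has measure $O(\varepsilon)$. This is clear if all signs agree. Otherwise we may assume $\mathbf\Omega=\sum_{a<n}\omega_a-\omega_n$. By compactness we may work near one point $(k_0,\dots,k_{n-1})$, and only a point with $\mathbf\Omega=0$ and $\nabla\mathbf\Omega=0$ needs attention. There all speeds are equal and $\omega_n>\omega_a$ for $a<n$. So \eqref{eq:curve} gives $\omega_a<\omega_*<\omega_n$, that is, $\omega''(k_a)>0>\omega''(k_n)$. The Hessian $\diag(\omega''(k_a))_{a<n}-\omega''(k_n)\mathbf 1\mathbf 1^\top$ is therefore positive definite. For nearby $k_0$, polar coordinates about the local minimum give $\partial_r\mathbf\Omega\ge cr\ge cr^{n-2}$. Integration along rays proves the claim.

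(ii) The term $|\mathbf\Omega|$ contributes at most $Ct$. For $a\le3$ we have $\partial_{k_a}\mathbf\Omega=v_a-v_4$, so $\Delta\le2\sum_{a\le3}|\partial_{k_a}\mathbf\Omega|$. As a function of $k_a$, this derivative changes sign a bounded number of times. Indeed, its zeros solve $\omega'(k_a)^2=\omega'(k_4)^2$, a trigonometric polynomial equation of degree three. If that equation holds identically, the derivative is $0$ or $\pm2\omega'(k_a)$. Consequently
\[
 \int|\partial_{k_a}\mathbf\Omega|\min\{t^2,\mathbf\Omega^{-2}\}\dd k_a\le Ct .
\]
On $\{\epsilon/2<\bar v\le\epsilon\}$ the other two variables lie in a set of measure $O(\epsilon^2)$. This region therefore contributes $O(t\epsilon)$, and we sum over dyadic $\epsilon$.

For \eqref{eq:cancel}, note that $|\Psi(\omega_a)^2-\Psi(\omega_1)^2|\le C\Delta$. So each $\omega_a$ is within $C\sqrt\Delta$ of $\omega_1$ or of $\tilde\omega_1=\omega_*^2/\omega_1$. Assign it to one of them, and let $l$ be the sum of the signs assigned to $\omega_1$. The other signs sum to $-l$, and hence
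\[
 \mathbf\Omega=l(\omega_1-\tilde\omega_1)+O(\sqrt\Delta),\qquad
 \sum_a\sigma_ag_0(\omega_a,v_a)=l\bigl(g_0(\omega_1,v_1)-g_0(\tilde\omega_1,v_1)\bigr)+O(\sqrt\Delta).
\]
The second expression is thus $O(|\mathbf\Omega|+\sqrt\Delta)$. By \eqref{eq:g}, $\sum_ag(\xi_a)$ equals $iv_1$ times this expression, up to $O(\Delta)$.
\end{proof}

\section{A reference dynamics with explicit invariant measure}\label{sec:reference}

Let $\mathfrak g$ be the law of $RY_0$, and put $\sm(\mu)=1+\cW(\mu,\mathfrak g)$. Wick products and chaos expansions refer to $Y_0$; see \cite{Jan}.

\subsection{Construction}
The function $x\mapsto\int V(x+q)\dd\mathfrak g$ is uniformly convex. We move the origin to its minimizer and absorb the resulting affine terms into $W$. This changes neither the hypotheses nor the conclusions, and it gives $\int\nabla W\dd\mathfrak g=0$.

Since $\nabla^2W$ is tridiagonal, $W-W(0)$ is the sum over $j$ of $W(q_je_j+q_{j+1}e_{j+1})-W(q_{j+1}e_{j+1})$, where $q_{N+1}=0$. Let $\psi_j(q_j,q_{j+1})$ be this term minus its chaos components of order at most two. Then $\norm{\nabla^2\psi_j}\le4\delta$, and, up to a constant,
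\[
 W=\tfrac12q^\top\bar Kq+\widehat W,\qquad \bar K=\int\nabla^2W\dd\mathfrak g,\qquad \widehat W=\sum_j\psi_j .
\]
Apply Lemma~\ref{lem:quadratic} to $\bar K$, and define the \emph{reference measure}
\[
 \rho\propto e^{-U},\qquad U(z)=\tfrac12z^\top\Sigma'^{-1}z+\beta\widehat W(q).
\]
It satisfies $cI\le\nabla^2U\le CI$.

The drift $(A'\Sigma'-\mathcal R)\nabla U$ preserves $\rho$, and we shall see that it differs from $b$ mainly by $G\nabla\widehat W$. The cubic part of this difference meets the resonances in Lemma~\ref{lem:resonance}(ii). To use the cancellation \eqref{eq:cancel}, we add a divergence-free field that symmetrizes it.

\emph{The correction on $\Z$.} For dyadic $d$ with $\sqrt N\le d\le N$, let $I_d=\{j:d\le d_j<2d\}$. Let $I_0$ be the set of remaining sites, so that $|I_0|\le4\sqrt N$. For $j\notin I_0$, write the fourth chaos component of $\psi_j$ as
\[
 \sum_{l=0}^4c_{j,l}\,\wick{(q_j+lq_{j+1})^4},\qquad |c_{j,l}|\le C\delta .
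\]
Fix a smooth even function $\eta$, supported in $\{\frac12\le|v|\le2\}$, with $\sum_{\epsilon\in2^\Z}\eta(v/\epsilon)^4=1$ for $v\ne0$. Consider indices $\iota=(j,l,\epsilon)$ with $j\notin I_0$, $0\le l\le4$ and dyadic $\epsilon\in[N^{-1/3},C]$, where $C\ge2\max|v|$. Let $\ell_\iota$ be the position functional obtained by applying the Fourier multiplier $\eta(\omega'/\epsilon)$ to $e_j+le_{j+1}$. Set
\[
 m_\iota=\epsilon^{-1}\Sigma_\infty^{-1}G\ell_\iota,\qquad x=\ell_\iota\cdot z,\qquad y=m_\iota\cdot z .
\]
At $z=Y_0$, the variables $x$ and $y$ have bounded variances $s_x,s_y$. They are independent, because $\sJ_\infty$ is antisymmetric.

Let $\chi_0$ be a fixed smooth even cutoff, with values in $[0,1]$ and equal to $1$ on a large interval. Put $\chi(x,y)=(c_1x^2-c_2)\chi_0(x)\chi_0(y)$, and choose $c_1,c_2$ so that $\E\chi=0$ and $\E\partial_x^2\chi=2$. This linear system is a small perturbation of $c_1s_x=c_2$, $c_1=1$, so $c_1$ and $c_2$ are bounded. By parity and independence, $\chi$ equals $\wick{x^2}$ plus terms of order at least four. The operators $x-s_x\partial_x$ and $y-s_y\partial_y$ raise the order by one, so
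\begin{equation}\label{eq:chi}
 \chi^x:=x\chi-s_x\partial_x\chi=\wick{x^3}+\cdots,\qquad
 \chi^y:=y\chi-s_y\partial_y\chi=\wick{x^2y}+\cdots,
\end{equation}
where the omitted terms have order at least five. Define $b_\iota(z)=\epsilon\,\Sigma_\infty(\chi^xm_\iota-\chi^y\ell_\iota)$ and
\begin{equation}\label{eq:fd}
 \sff^d=D^{-1}\Bigl(G\sum_{j\in I_d}\nabla\psi_j-3\sum_{\iota:\,j\in I_d}c_{j,l}b_\iota\Bigr),\qquad
 \sff^0=D^{-1}G\sum_{j\in I_0}\nabla\psi_j,\qquad \sff=\sff^0+\sum_d\sff^d .
\end{equation}
Here $D^{-1}$ is division by the symbol of $D$. Since $\mathfrak z/\sin k$ is smooth, $D^{-1}G$ is a convolution with exponentially decaying kernel. We evaluate these fields at $z\in\R^{2N}$ by extending $z$ by zero.

Apart from the translation factor $e^{ijk}$, the symbols of $\ell_\iota$, $m_\iota$, $\epsilon D^{-1}\ell_\iota$ and $\epsilon D^{-1}m_\iota$ are bounded. Their $n$th derivatives are $O(\epsilon^{-n})$, and they are supported where $|\omega'|\asymp\epsilon$, a set of measure $O(\epsilon)$. This has two consequences.

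First, $\sff$ and each $\sff^d$ are $C\delta$-Lipschitz on $\ell^2$. Indeed, the derivative of the correction at scale $\epsilon$ is a finite sum of products of a multiplier, a diagonal matrix of norm $O(\delta)$, and a multiplier. The supports of the multipliers for different $\epsilon$ have bounded overlap.

Second, the kernels decay faster than any power of $|i-j|/N^{1/3}$, while $d\ge\sqrt N$. Call an error \emph{negligible} if it is smaller than the bound being proved by a factor $O(N^{-10})$. Up to negligible errors, $\sff^d(z)$ is supported in the $d/4$-neighborhood $I_d^+$ of $I_d$, and it depends only on the restriction of $z$ to $I_d^+$.

\emph{The reference drift.} On the finite chain, put $\mathsf x=R\Sigma_\infty\ell_\iota$ and $\mathsf y=R\Sigma_\infty m_\iota$. Regarding $\chi$ as a function of $z\in\R^{2N}$, define
\[
 b_\iota^N=\epsilon\,e^U\bigl[\mathsf x\,\partial_{\mathsf y}(\chi e^{-U})-\mathsf y\,\partial_{\mathsf x}(\chi e^{-U})\bigr],\qquad
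 b'=(A'\Sigma'-\mathcal R)\nabla U-3\sum_\iota c_{j,l}b_\iota^N .
\]

\begin{prop}\label{prop:reference}
The measure $\rho$ is invariant for $\dd X=b'(X)\dd t+B\dd\mathsf B$. We have $b'-b=RD\sff+\mathsf r$, where for every probability measure $\mu$,
\begin{gather}
 \int\bigl(|\mathsf r|_\flat^2+|\sff|^2+|\nabla W|^2\bigr)\dd\mu\le CN\delta^2\,\sm(\mu)^2,\label{eq:remainder}\\
 \sm(\mu)^2\le C\bigl(1+\KL(\mu\mid\rho)\bigr).\label{eq:m}
\end{gather}
\end{prop}

\begin{proof}
\emph{Invariance.} We have $\Sym(A'\Sigma'-\mathcal R)=-BB^\top$ and $\operatorname{div}(e^{-U}b_\iota^N)=0$. So $\rho$ solves the stationary Fokker--Planck equation. The drift $b'$ is locally Lipschitz with linear growth, and invariance follows from \cite[Theorem~4.9.17]{EK}.

\emph{The remainder.} Block multiplication gives
\[
 A'\Sigma'\nabla U=b+RGR^\top\nabla\widehat W+M\nabla\widehat W,\qquad
 M=\beta\binom{R\sJ_\infty R^\top-\sJ-\sJ_1}{\Gamma(\sJ+\sJ_1)-K'\sH}.
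\]
Here $\norm M_\flat\le C+CN^{3/2}\cdot N\delta\le C\sqrt N$. If $h$ is Lipschitz with $\int h\dd\mathfrak g=0$, then the Gaussian Poincar\'e inequality, applied to each row of a matrix $M_0$, and an optimal coupling of $\mu$ with $\mathfrak g$ give
\begin{equation}\label{eq:poincare}
 \int|M_0h|_\flat^2\dd\mu\le C\norm{M_0}_\flat^2\operatorname{Lip}(h)^2\,\sm(\mu)^2 .
\end{equation}
This bounds $M\nabla\widehat W$ and $\mathcal R\nabla U$ as required. The same inequality holds with the Euclidean and Hilbert--Schmidt norms.

By Lemma~\ref{lem:RLL} and the decay of the kernels, $\Sigma^{-1}\mathsf x=R\ell_\iota$ and $\Sigma^{-1}\mathsf y=Rm_\iota$ up to negligible errors. Expanding the derivatives in $b_\iota^N$, we obtain
\[
 b_\iota^N=Rb_\iota+\epsilon\chi\,(\mathsf y\mathsf x^\top-\mathsf x\mathsf y^\top)(\nabla U-\Sigma^{-1}z)+O\bigl(N^{-20}(1+|z|)\bigr).
\]
The matrix $\sum_\iota c_{j,l}\epsilon\chi(\mathsf y\mathsf x^\top-\mathsf x\mathsf y^\top)$ has operator norm $O(\delta)$, since scale $\epsilon$ contributes $O(\epsilon\delta)$. The field $\nabla U-\Sigma^{-1}z=(\Sigma'^{-1}-\Sigma^{-1})z+\beta(\nabla\widehat W,0)$ has norm $O(N\delta\,\sm(\mu))$ in $L^2(\mu)$. Their product contributes at most $CN^3\cdot\delta^2\cdot N^2\delta^2\sm^2=C\theta^2N\delta^2\sm^2$ to \eqref{eq:remainder}. This proves the bound on $\mathsf r$. The fields $\sff$ and $\nabla W$ are $C\delta$-Lipschitz and of size $O(\delta\sqrt N)$ at the origin, which gives the rest of \eqref{eq:remainder}.

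\emph{Distance to $\mathfrak g$.} Since $U$ is uniformly convex, $\rho$ satisfies the LSI and Talagrand's inequality $\cW(\mu,\rho)^2\le C\,\KL(\mu\mid\rho)$ \cite{OV}. Hence
\[
 \cW(\mathfrak g,\rho)^2\le C\int|\nabla U-(R\Sigma_\infty R^\top)^{-1}z|^2\dd\mathfrak g
 \le C\norm{\Sigma'-R\Sigma_\infty R^\top}_{\HS}^2+CN\delta^2\le C .
\]
The triangle inequality gives \eqref{eq:m}.
\end{proof}

\subsection{Averaging of the defect}
The triangle inequality bounds the left side of \eqref{eq:golden} below by $C\delta^2d^3$. The following estimate gains the factor $d$ on which the exponent $2$ depends.

\begin{prop}\label{prop:golden}
For each dyadic $d\in[\sqrt N,N]$ and $0\le t\le d$,
\begin{equation}\label{eq:golden}
 \E\Bigl|\int_0^te^{-sA_\infty}\sff^d(Y_s)\dd s\Bigr|^2\le C\delta^2d^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. Since $e^{-sA_\infty}\Sigma_\infty=\Sigma_\infty e^{sA_\infty^\top}$, the left side is comparable to $\E\mathcal X^2$, where
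\[
 \mathcal X=\int_0^tY_s'\cdot\Sigma_\infty^{-1}\sff^d(Y_s)\dd s .
\]
The chaos expansion of $\sff^d$ starts at order two. We treat its components separately.

\emph{Orders at least four.} Consider either the term $G\nabla\psi_j$ in \eqref{eq:fd} or the correction at one scale $\epsilon$. Its contribution to $\mathcal X$ is a bounded number of sums $\int_0^t\sum_{j\in I_d}(m_j\cdot Y'_s)\,h_j(Y_s)\dd s$. Here $m_j$ is the translate by $j$ of a fixed functional, and $h_j$ is a function of order at least four of two linear functionals. We claim that
\[
 |\E\,h_j(Y_s)h_{j'}(Y_{s'})|\le C\delta^2\varrho^4,
\]
where $\varrho$ is the largest cross-covariance between the arguments of the two functions.

For the terms coming from $\nabla\psi_j$, this follows from Mehler's formula: the pair $(q_j,q_{j+1})$ is uniformly nondegenerate, and $\norm{h_j}_{L^2}\le C\delta$. For the correction, multiply the cross-covariances by $\lambda\in[0,1]$ and expand the expectation in $\lambda$. Its derivatives of order at most three vanish at $0$. By Gaussian integration by parts, the fourth derivative is $O(\delta^2\varrho^4)$, because the fourth derivatives of $h_j$ are $O(\delta)$.

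The factor $m_j\cdot Y'_s$ supplies a fifth covariance. By \eqref{eq:spectral}, all five are sums of kernels of the form in Lemma~\ref{lem:dispersion}. H\"older's inequality and \eqref{eq:l5} bound the second moment by $C\delta^2|I_d|\,t$ for the first term and by $C\delta^2|I_d|\,t\,\epsilon^{2/3}$ at scale $\epsilon$. The square roots are summable over $\epsilon$.

\emph{Orders two and three.} These components are finite sums of expressions $\sum_{j\in I_d}c_j\mathcal X_j$, with $|c_j|\le C\delta$. Here $\mathcal X_j$ is the time integral of the translate by $j$ of a fixed Wick polynomial, of degree one in $Y'$ and degree $n-1$ in $Y$, with $n\in\{3,4\}$. Let $\mathfrak k(\xi_1,\dots,\xi_n)$ be the kernel of this polynomial in the representation \eqref{eq:spectral}, symmetrized in $\xi_2,\dots,\xi_n$. The sum over $j$ produces the Fourier transform of $(c_j)$ at $k_1+\dots+k_n$. The time integral produces a factor at most $C\min\{d,|\mathbf\Omega|^{-1}\}$. By Wick's theorem and Parseval's identity, the second moment is at most
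\[
 C\delta^2d\ \max_{\sigma_1,\dots,\sigma_n}\ \sup_{k_0}\int|\mathfrak k|^2\min\{d^2,\mathbf\Omega^{-2}\}.
\]
It remains to bound this integral by $Cd$. For $n=3$ the kernel is bounded, and Lemma~\ref{lem:resonance}(i) applies.

For $n=4$, fix $l$ and put $\Theta=\sum_\epsilon\prod_{a=1}^4\eta(v_a/\epsilon)$, summed over the scales used above. Write $g_a=g(\xi_a)$. Apart from a common bounded factor and the division by $\sin k_1$, the term $G\nabla\psi_j$ contributes $4g_1$ to the kernel. By \eqref{eq:g} and \eqref{eq:chi}, the correction contributes $-3\Theta\bigl(g_1-\frac13(g_2+g_3+g_4)\bigr)$. The total is $4(1-\Theta)g_1+\Theta\sum_ag_a$. All $|v_a|$ are comparable to $\bar v$ on the support of $\Theta$, so
\[
 |\mathfrak k|\le C|1-\Theta|+C\,\frac{|\Theta|}{\bar v}\Bigl|\sum_ag_a\Bigr|\le C .
\]
If $\sum\sigma_a\ne0$, we again use Lemma~\ref{lem:resonance}(i). Suppose that $\sum\sigma_a=0$. The region $\bar v<4N^{-1/3}$ has measure $O(1/N)$ and contributes $O(d^2/N)=O(d)$. Outside it, $\Theta=1$ when $\Delta=0$, and $|1-\Theta|\le C\min\{1,\Delta/\bar v\}$. Together with \eqref{eq:cancel} and $|\mathfrak k|\le C$, this gives
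\[
 |\mathfrak k|^2\le C\bigl(\Delta/\bar v+|\mathbf\Omega|\bigr).
\]
Lemma~\ref{lem:resonance}(ii) completes the proof.
\end{proof}

We now transfer this estimate to the nonlinear dynamics. Put $t_n=nN^2$, and call $[t_n,t_{n+1})$ a \emph{block}. A \emph{pseudo-orbit} is an adapted, square-integrable process $X$ on finitely many consecutive blocks. On each block it is a controlled solution, with control $\tilde w$, either for the drift $b'$ (a \emph{reference block}) or for the drift $b$. It may jump at the times $t_n$. For a reference block put
\[
 H_n=\KL(X_{t_n}\mid\rho)+\E\int_{t_n}^{t_{n+1}}|\tilde w|^2\dd t .
\]
Let $\mathsf s_t=\sff(X_t)+\sQ\mathsf r(X_t)$ on reference blocks and $\mathsf s_t=0$ on the others. Then $RD\mathsf s_t$ is the difference between the drift of $X$ and $b(X_t)$.

\begin{prop}[Cost of the defect]\label{prop:defect}
For every pseudo-orbit,
\[
 \tnorm{\cG\mathsf s}^2\le\frac{C\theta^2}N\sum_{\text{reference blocks}}(1+H_n).
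\]
\end{prop}

\begin{proof}
Put $\mathcal M^2=N^2\sum(1+H_n)$, so that the claim is $\tnorm{\cG\mathsf s}\le C\sqrt N\delta\mathcal M$. All sources below are set to zero outside the reference blocks. By (G1) and \eqref{eq:m}, $\sm(X_t)^2\le C(1+H_n)$ throughout block $n$.

The term $\sQ\mathsf r$ is handled by \eqref{eq:Q} and \eqref{eq:remainder}. For $\sff^0$, we have $\sum_{j\in I_0}\E|\nabla\psi_j(X_t)|^2\le C\delta^2\sqrt N\,\sm(X_t)^2$. Hence \eqref{eq:outgoing} and Cauchy--Schwarz give $\tnorm{\cG\sff^0}\le C\sqrt N\delta\mathcal M$.

\emph{Comparison with the free field.} Fix $d$. Divide each reference block into equal windows of length $\tau\in[c_0d/2,c_0d]$, with $c_0$ small. On a window starting at $t_*$, couple $X_{t_*}$ with $Y_0$ so that $\E|X_{t_*}-RY_0|^2\le C(1+H_n)$. Apply Duhamel's formula for $e^{sA}$ to $X_{t_*+s}-RY_s$, using \eqref{eq:trace}. By \eqref{eq:remainder}, the forces $\nabla W$ and $b'-b$ contribute at most $C\tau\sqrt N\delta(1+H_n)^{1/2}\le C(1+H_n)^{1/2}$ in $L^2$. The noise, the control and the term $B\mathsf tY$ act at the boundary. By \eqref{eq:speed}, their effect on $I_d^+$ is negligible. Thus
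\[
 \E\sum_{i\in I_d^+}|X_{t_*+s,i}-Y_{s,i}|^2\le C(1+H_n),\qquad0\le s\le\tau .
\]
Since $\sff^d$ is $C\delta$-Lipschitz, Proposition~\ref{prop:golden} shows that
\begin{equation}\label{eq:window}
 \mathcal F_s:=\int_0^se^{-s'A_\infty}\sff^d(X_{t_*+s'})\dd s'
 \quad\text{satisfies}\quad \E|\mathcal F_s|^2\le C\delta^2d^2(1+H_n).
\end{equation}

\emph{Summation.} On each window define
\[
 \zeta_{t_*+s}=e^{sA_\infty}\Bigl(\mathcal F_s-\frac s\tau\mathcal F_\tau\Bigr),\qquad
 \bar\sff_{t_*+s}=\frac1\tau e^{sA_\infty}\mathcal F_\tau .
\]
Then $\zeta$ vanishes at both ends of the window and $\dot\zeta=A_\infty\zeta+\sff^d(X)-\bar\sff$. Therefore $\cG\sff^d(X)=D\zeta+\cG\bar\sff$ at all times. This is a pathwise identity, so it does not matter that $\bar\sff$ is not adapted. By \eqref{eq:window},
\[
 \E\int|\zeta|^2\dd t\le C\delta^2d^2\mathcal M^2,\qquad \E\int|\bar\sff|^2\dd t\le C\delta^2\mathcal M^2 .
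\]
By \eqref{eq:speed}, both fields are negligible outside the $d/2$-neighborhood of $I_d$, which has $O(d)$ sites. In particular $\mathsf tD\zeta$ is negligible. From \eqref{eq:outgoing} and Cauchy--Schwarz we obtain
\[
 \tnorm{\cG\sff^d(X)}\le C\bigl(dN^{-1/2}+\sqrt d\bigr)\delta\mathcal M .
\]
The sum over dyadic $d\le N$ is $O(\sqrt N\delta\mathcal M)$.
\end{proof}

\section{Proof of the boundary space-time LSI}\label{sec:proof}

The proof has four steps. We couple the chain to a pseudo-orbit, and use this to show that it approaches $\rho$. We then replace $\rho$ by $\pi$, and finally remove the additive error. In this section a \emph{controlled chain} is a controlled solution $Z$ for the drift $b$, with control $w$ of finite energy and with $\E|Z_0|^2<\infty$.

\subsection{Shadowing}

\begin{prop}[Shadowing]\label{prop:shadow}
A controlled chain $Z$ and a pseudo-orbit $X$, driven by the same Brownian motion, can be coupled through their controls as follows. Put $J_0=X_0-Z_0$, and $J_n=X_{t_n}-X_{t_n-}$ for $n\ge1$. Then
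\begin{equation}\label{eq:shadow}
 \cE:=\E\int\bigl(|w-\tilde w|^2+N^{-1}|Z-X|^2\bigr)\dd t
 \le CN\sum_n\E|J_n|^2+\frac{C\theta^2}N\sum_{\text{reference blocks}}(1+H_n).
\end{equation}
One may prescribe $(X,\tilde w)$ and $Z_0$, and construct $(Z,w)$. Alternatively, one may prescribe $(Z,w)$ and construct $(X,\tilde w)$ block by block, choosing each square-integrable jump $J_n$ in terms of the past.
\end{prop}

\begin{proof}
On block $n$ put $\mathsf j_t=e^{(t-t_n)A}J_n$. Consider the equations
\begin{gather*}
 \mathbf e=-\cG\Bigl[\mathsf s+\sQ\bigl((0,\nabla W(Z)-\nabla W(X))+N^{-2}\mathsf j\bigr)\Bigr],\\
 Z-X=R\mathbf e-\Bigl(1-\frac{t-t_n}{N^2}\Bigr)\mathsf j,\qquad w-\tilde w=\mathsf t\mathbf e,
\end{gather*}
where $\nabla W$ is evaluated at the position components. The second equation eliminates whichever process is not prescribed. The first is then an ordinary differential equation for $\mathbf e$ in $\ell^2$, with locally Lipschitz coefficients of linear growth. Its solution is adapted, and $\cE<\infty$ by Gronwall's inequality.

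By \eqref{eq:trace}, the process $Z-X$ so defined has jumps $-J_n$, and between jumps
\[
 \frac{\dd}{\dd t}(Z-X)=b(Z)-b(X)-RD\mathsf s+B(w-\tilde w).
\]
So the constructed process solves the required equation. Since $|\mathsf j_t|\le C|J_n|$, the bound \eqref{eq:Q} gives
\[
 \cE\le C\tnorm{\cG\mathsf s}^2+CN^3\delta^2\,\E\int|Z-X|^2\dd t+CN\sum_n\E|J_n|^2 .
\]
The middle term is at most $C\theta^2\cE$ and can be absorbed. Now apply Proposition~\ref{prop:defect}.
\end{proof}

\subsection{Contraction towards the reference measure}
The jumps are chosen as follows. Let $\KL(\mu\mid\rho)<\infty$, let $\mathcal T$ be the optimal transport map from $\mu$ to $\rho$, and let $0\le s\le1$. The \emph{$s$-contraction} moves a point $x$ with law $\mu$ by $J=s(\mathcal T(x)-x)$. Displacement convexity \cite{McC} and Talagrand's inequality show that the new law $\mu_s$ satisfies
\begin{equation}\label{eq:contraction}
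 \KL(\mu_s\mid\rho)\le(1-s)\KL(\mu\mid\rho),\qquad \E|J|^2\le Cs^2\,\KL(\mu\mid\rho).
\end{equation}
We measure the distance to $\rho$ by
\[
 \sD(\mu)=\min_{\mu'}\bigl\{\KL(\mu'\mid\rho)+N\,\cW(\mu,\mu')^2\bigr\}.
\]
This is finite when $\mu$ has a finite second moment. The minimum is attained, by lower semicontinuity and compactness of the sublevel sets of entropy.

\begin{prop}\label{prop:contract}
Let $L\ge1$ be an integer, and let $Z$ be a controlled chain on $[0,2LN^3]$ with energy $\cC$. There is a time $t\in[LN^3,2LN^3]$ with
\begin{equation}\label{eq:contract}
 \sD(Z_t)\le\frac CL\bigl(\sD(Z_0)+\cC\bigr)+C\theta^2 .
\end{equation}
Moreover, $\sm(Z_t)^2\le C(L+\sD(Z_0)+\cC)$ for all $t\in[0,2LN^3]$. The constants do not depend on $L$.
\end{prop}

\begin{proof}
Couple $Z_0$ optimally with a minimizer $\mu'$ for $\sD(Z_0)$. Starting from $\mu'$, construct a pseudo-orbit $X$ of $2LN$ reference blocks by Proposition~\ref{prop:shadow}, with $Z$ prescribed. At the start of each block apply the $s$-contraction, with $s=s_0/N$.

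Let $H_n^-$ be the entropy just before the $n$th contraction, and let $\cC_n$ be the energy of $\tilde w$ on block $n$. By \eqref{eq:contraction} and (G1), $H_{n+1}^-\le(1-s)H_n^-+\frac12\cC_n$. Also $H_n\le H_n^-+\cC_n$ and $\sum\cC_n\le2\cC+2\cE$. Hence
\[
 \max\Bigl\{s\sum_nH_n^-,\ \sup_nH_n^-\Bigr\}\le\sD(Z_0)+\cC+\cE .
\]
On the other hand, \eqref{eq:shadow} and \eqref{eq:contraction} give
\[
 \cE\le C\sD(Z_0)+C\Bigl(s_0+\frac{\theta^2}{s_0}\Bigr)s\sum_nH_n^-+\frac{C\theta^2}N(\cC+\cE)+C\theta^2L .
\]
Choose $s_0$ small, and then $\theta$ small, to absorb $\cE$. It follows that
\begin{equation}\label{eq:budget}
 \cE+\frac1N\sum_nH_n+\sup_nH_n\le C\bigl(\sD(Z_0)+\cC+\theta^2L\bigr).
\end{equation}
On block $n$ we have $\sD(Z_t)\le H_n+N\,\E|Z_t-X_t|^2$. Averaging over $t\in[LN^3,2LN^3]$ gives \eqref{eq:contract}.

Every interval of length $N$ contains a time $t'$ with $\E|Z_{t'}-X_{t'}|^2\le\cE$. At such a time, and also at $t'=0$, the bound on $\sm(Z_{t'})$ follows from \eqref{eq:m} and \eqref{eq:budget}. To reach $t\in[t',t'+N]$, couple $Z$ synchronously with the stationary harmonic chain $Z^0$. The law of $Z^0$ is at bounded $\cW$-distance from $\mathfrak g$, by Lemma~\ref{lem:RLL}. By \eqref{eq:energy},
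\[
 \E|Z_t-Z_t^0|^2\le C\bigl(\E|Z_{t'}-Z^0_{t'}|^2+\cC+N^2\cdot N\delta^2\bigr),
\]
which proves the last claim.
\end{proof}

Fix $L_0$ so that the factor $C/L_0$ in \eqref{eq:contract} is at most $\frac12$. Iterating, we find for any controlled chain times $r_0<r_1<\cdots$, starting at its initial time and with gaps in $[L_0N^3,2L_0N^3]$, such that
\begin{equation}\label{eq:iterate}
 \sD(Z_{r_k})\le2^{-k}\sD(Z_{r_0})+\E\int|w|^2\dd t+C\theta^2 .
\end{equation}
For $w=0$, this and Proposition~\ref{prop:contract} bound $\E|Z_t|^2$ uniformly in time. The Krylov--Bogoliubov argument then gives an invariant measure $\pi$ with finite second moment. Applying \eqref{eq:iterate} to the stationary chain yields
\begin{equation}\label{eq:Dpi}
 \sD(\pi)\le C\theta^2 .
\end{equation}

\subsection{Comparison with the steady state}
The following lemma is proved in Appendix~\ref{app:harnack}.

\begin{lemma}[Harnack inequality with a defect]\label{lem:harnack}
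There is a time $T_c\le CN^2$ such that, for all $z,z'$ and all bounded measurable $\phi\ge0$,
\[
 \bigl(\cP_{T_c}\phi(z)\bigr)^2\le\cP_{T_c}(\phi^2)(z')\,\exp\bigl(CN^2|z-z'|^2+C\theta^2\bigr).
\]
Each law $\cP_{T_c}(z,\cdot)$ is a mixture of continuous positive densities.
\end{lemma}

In particular the transition laws are mutually equivalent, so $\pi$ is unique. Since $\delta<\kappa$, no bond degenerates. H\"ormander's condition therefore holds and $\pi$ has a smooth density; see \cite{CEHR}. This density is positive, because a mixture of continuous positive densities is locally bounded below.

\begin{prop}\label{prop:steer}
For every controlled chain $Z$ on $[0,\infty)$ with energy $\cC$, there is a time $t\le CN^3$ with
\[
 \KL(Z_t\mid\pi)\le C\bigl(\sD(Z_0)+\cC+\theta^2\bigr).
\]
\end{prop}

\begin{proof}
Let $\pi'$ and $\mu'$ be minimizers for $\sD(\pi)$ and $\sD(Z_0)$. We build a pseudo-orbit in three phases, each consisting of $N$ blocks indexed by $n=0,\dots,N-1$.

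\emph{From $\pi'$ to $\rho$.} Use uncontrolled reference blocks. At the start of block $n$, apply the contraction with $1-s=(N-n-1)^2/(N-n)^2$. The entropy before this contraction is at most $(1-n/N)^2\KL(\pi'\mid\rho)$, and $s\le2/(N-n)$. So each jump has second moment at most $CN^{-2}\KL(\pi'\mid\rho)$. The last contraction has $s=1$, and the phase ends with law $\rho$.

\emph{From $\rho$ to $\mu'$.} We define laws $\mu_n$ backwards, starting from $\mu_N=\mu'$. Weight the stationary reference process on one block by $\dd\mu_{n+1}/\dd\rho$, evaluated at its end point. By (G2) this gives a reference block with final law $\mu_{n+1}$. Its initial law $\mu_n^+$ and its energy $\cC_n$ satisfy
\[
 \KL(\mu_n^+\mid\rho)+\tfrac12\cC_n=\KL(\mu_{n+1}\mid\rho).
\]
Let $\mu_n$ be the contraction of $\mu_n^+$ with $1-s=n^2/(n+1)^2$. Then $\mu_0=\rho$ and $\KL(\mu_n\mid\rho)\le(n/N)^2\KL(\mu'\mid\rho)$. In forward time, the pseudo-orbit jumps from $\mu_n$ to $\mu_n^+$ by reversing this coupling, and then runs the block just constructed. Each jump has second moment at most $CN^{-2}\KL(\mu'\mid\rho)$. The energies telescope to give $\sum\cC_n\le2\KL(\mu'\mid\rho)$.

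\emph{Following $Z$.} Jump optimally from $\mu'$ to the law of $Z_0$, and then run a copy of $Z$ with its control.

Apply Proposition~\ref{prop:shadow} with this pseudo-orbit prescribed. It yields a controlled chain $Z'$, which we start from $\pi$, coupled optimally with $\pi'$. By \eqref{eq:shadow} and \eqref{eq:Dpi}, $\cE\le C(\sD(Z_0)+\theta^2)$. By (G1), the entropy of $Z'$ relative to $\pi$ is at most $C(\sD(Z_0)+\cC+\theta^2)$ at all times. The third phase has length $N^3$. Hence there are a time $t\le N^3$ and a random vector $Z''$, coupled to $Z_t$, with
\begin{equation}\label{eq:close}
 \KL(Z''\mid\pi)+N^2\,\E|Z_t-Z''|^2\le C\bigl(\sD(Z_0)+\cC+\theta^2\bigr).
\end{equation}

Let $\phi$ be bounded. We apply in turn (G1), Lemma~\ref{lem:harnack}, and the variational formula for entropy:
\begin{align*}
 2\,\E\phi(Z_{t+T_c})&\le2\,\E\log\cP_{T_c}e^{\phi}(Z_t)+\cC\\
 &\le\E\log\cP_{T_c}e^{2\phi}(Z'')+CN^2\,\E|Z_t-Z''|^2+C\theta^2+\cC\\
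 &\le\log\int e^{2\phi}\dd\pi+\KL(Z''\mid\pi)+CN^2\,\E|Z_t-Z''|^2+C\theta^2+\cC .
\end{align*}
Take the supremum over $\phi$ and use \eqref{eq:close}. This proves the claim at time $t+T_c$.
\end{proof}

Conversely, $\sD$ is controlled by entropy relative to $\pi$. Let $\phi_0$ and $\phi$ be measurable and bounded between positive constants, and let $T>0$. Weight the law of the two-sided stationary chain by $\phi_0(Z_0)\phi(Z_T)$, and normalize. By (G2), on each half-line $[-S,\infty)$ the resulting process is a controlled chain, with $w=0$ after time $T$. Put
\[
 H=\KL(Z_0\mid\pi),\qquad \cC=\E\int_0^T|w|^2\dd t .
\]
The density of the path up to time $0$ is a function of $Z_0$. Therefore
\begin{equation}\label{eq:tilt}
 \E\int_{-S}^0|w|^2\dd t\le2H,\qquad \tfrac12\cC=\E\bigl[\log\phi(Z_T)-\log\cP_T\phi(Z_0)\bigr].
\end{equation}
The density of $Z_{-S}$ with respect to $\pi$ is bounded uniformly in $S$, and hence so is $\sD(Z_{-S})$. Taking $S$ large in \eqref{eq:iterate}, we find times $t_-\in[-2L_0N^3,0]$ and $t_+\in[0,2L_0N^3]$ with
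\begin{equation}\label{eq:converse}
 \sD(Z_{t_\pm})\le C(H+\cC+\theta^2).
\end{equation}

\subsection{Entropy contraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness and regularity of $\pi$ were shown above.

\emph{An operator norm close to one.} Consider the weighted process just defined. Starting at $t_+$, apply Proposition~\ref{prop:contract} with a parameter $L$, and then Proposition~\ref{prop:steer}. Finally use (G1) to pass to time $T$. If $T=C'LN^3$ with $C'$ large enough, this gives
\[
 \KL(Z_T\mid\pi)\le\frac CL(H+\cC)+C\cC+C\theta^2 .
\]
Fix $L$ with $C/L\le\frac12$. Then, for a constant integer $p_0\ge4$,
\begin{equation}\label{eq:defective}
 \KL(Z_T\mid\pi)\le\tfrac12H+\tfrac{p_0}2\,\cC+C\theta^2 .
\end{equation}
Choose $\phi_0=(\cP_T\phi)^{2p_0-1}$, so that the density of $Z_0$ is proportional to $(\cP_T\phi)^{2p_0}$. With norms taken in $L^s(\pi)$, \eqref{eq:tilt} and \eqref{eq:defective} give
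\begin{align*}
 \log\norm{\cP_T\phi}_{2p_0}&=\E\log\cP_T\phi(Z_0)-\frac H{2p_0}
 =\E\log\phi(Z_T)-\frac\cC2-\frac H{2p_0}\\
 &\le\log\norm\phi_{p_0}+\frac{\KL(Z_T\mid\pi)}{p_0}-\frac\cC2-\frac H{2p_0}
 \le\log\norm\phi_{p_0}+C\theta^2 .
\end{align*}
By approximation and positivity, $\norm{\cP_T}_{p_0\to2p_0}\le e^{C\theta^2}$. Interpolate with $\norm{\cP_T}_{1\to1}=1$. For each $s\in[2,4]$ we obtain $\norm{\cP_T}_{s\to s'}\le e^{C\theta^2}$, with $1/s'\le1/s-1/(4p_0)$. Hence $\mathsf P=\cP_{p_0T}$ satisfies $\norm{\mathsf P}_{2\to4}^4\le e^{C\theta^2}$. This is at most $17/16$ for small $\theta$.

\emph{Removal of the defect.} We argue as in \cite[Proposition~2.2]{Wang}. Let $\phi$ have mean zero and $\norm\phi_2=1$, and put $s=\norm{\mathsf P\phi}_2^2$. Averaging $\norm{1\pm\mathsf P\phi}_4^4\le\frac{17}{16}\cdot4$ over the two signs gives $1+6s+s^2\le\frac{17}4$. Thus $s\le\frac12$. Consequently $\norm{\mathsf P^4\phi}_4^2\le\frac14\norm\phi_2^2$ for all $\phi$ of mean zero. For such $\phi$ and $x\in\R$, expanding the fourth power gives
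\[
 \norm{x+\mathsf P^4\phi}_4^4\le x^4+8x^2\norm{\mathsf P^4\phi}_4^2+3\norm{\mathsf P^4\phi}_4^4
 \le\bigl(x^2+\norm\phi_2^2\bigr)^2 .
\]
This is \eqref{eq:hyper}, with $T_*=4p_0T$.

\emph{Entropy.} We recall a known implication (see \cite{Sal}). If a Markov operator $\mathsf P$ preserves $\pi$ and $\norm{\mathsf P}_{s\to s'}\le1$, then
\begin{equation}\label{eq:salez}
 \KL(\mu\mathsf P\mid\pi)\le\frac s{s'}\,\KL(\mu\mid\pi).
\end{equation}
Indeed, Jensen's inequality and the variational formula give, for bounded $\phi$,
\[
 \int\mathsf P\phi\dd\mu\le s\int\log\mathsf Pe^{\phi/s}\dd\mu
 \le\frac s{s'}\KL(\mu\mid\pi)+s\log\norm{\mathsf Pe^{\phi/s}}_{s'}
 \le\frac s{s'}\KL(\mu\mid\pi)+\log\int e^\phi\dd\pi .
\]
Thus $\Ent_\pi(\cP_{T_*}^*f)\le\frac12\Ent_\pi(f)$. Now \eqref{eq:stlsi} follows from \eqref{eq:dissipation}, and \eqref{eq:decay} follows by iteration and monotonicity of entropy.
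\end{proof}

\section{Proof of the static estimates and of optimality}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
(i) Suppose first that $\phi_0=\dd\mu/\dd\pi$ is bounded between positive constants. Use \eqref{eq:converse} with $\phi=1$, so that $\cC=0$. Then apply the last assertion of Proposition~\ref{prop:contract}, starting at time $t_-$. This gives $\sm(\mu)^2\le C(1+\KL(\mu\mid\pi))$, and in particular $\sm(\pi)\le C$. The transport bound follows from the triangle inequality. It extends to all $\mu$ by truncation of the density and lower semicontinuity of $\cW$. If $\mu$ is $\pi$ conditioned on the event $E=\{\phi-\int\phi\dd\pi\ge r\}$, it yields $r^2\le C(1+\log(1/\pi(E)))$. This is the tail bound.

(ii) By \eqref{eq:energy}, with $\delta_N$ in place of $\delta$, the state at time $T_*$ is a Lipschitz function of the noise in the Cameron--Martin norm. Its constant is at most $Ce^{C\delta_NT_*}$. As in \cite[Section~4]{Lu}, Gross's inequality \cite{Gross} therefore gives, for $\phi\in C_c^\infty$,
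\[
 \Ent_{\cP_{T_*}(z,\cdot)}(\phi^2)\le Ce^{CN^3\delta_N}\,\cP_{T_*}(|\nabla\phi|^2)(z).
\]
Here $\Ent$ is extended by homogeneity to nonnegative functions. By duality $\norm{\cP_{T_*}^*}_{4/3\to2}\le1$, so \eqref{eq:salez} gives $\Ent_\pi(\cP_{T_*}\phi^2)\le\frac23\Ent_\pi(\phi^2)$. Insert both bounds in
\[
 \Ent_\pi(\phi^2)=\int\Ent_{\cP_{T_*}(z,\cdot)}(\phi^2)\,\pi(\dd z)+\Ent_\pi(\cP_{T_*}\phi^2).
\]
The resulting inequality extends to the form domain by lower semicontinuity of entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $N^2\delta\le18\pi^2\kappa$, take $W=0$. (In this sentence and in the eigenvalue bound below, $\pi$ is the number.) Otherwise take $W=\frac\delta2\sum_{d_i\le N/3}q_i^2$. Let $\phi$ be the normalized ground state of $K+\nabla^2W$, with eigenvalue $\lambda\ge\nu$. By symmetry $\phi_N=\phi_1$. We claim that
\begin{equation}\label{eq:ground}
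 \phi_1^2\le CN^{-3}e^{-cN\sqrt\delta}.
\end{equation}
In the first case $\phi$ is a sine wave and this is clear. In the second case, a test function supported on the middle sites gives $\lambda\le\nu+\kappa(3\pi/N)^2\le\nu+\delta/2$. For $i\le N/3$, the eigenvalue equation gives $\phi_i=\phi_1\sinh(i\alpha')/\sinh\alpha'$, where $2\kappa(\cosh\alpha'-1)=\nu+\delta-\lambda\in[\delta/2,\delta]$. Thus $\alpha'\asymp\sqrt\delta$ and $|\phi_i|\ge c\,i\,e^{i\alpha'/2}|\phi_1|$. Summing the squares proves \eqref{eq:ground}.

The chain is linear, and its NESS is Gaussian with covariance between $cI$ and $CI$, as in Lemma~\ref{lem:RLL}. Start from the NESS translated by $z_0=(\phi,0)$. At time $t$ the law is the NESS translated by the solution $z_t$ of the damped equation. Its relative entropy is therefore comparable to $|z_t|^2$. The undamped solution $\bar z_t=(\cos(\sqrt\lambda t)\phi,-\sqrt\lambda\sin(\sqrt\lambda t)\phi)$ satisfies $|\bar z_t|\ge c$. It solves the damped equation with a boundary forcing of size $O(|\phi_1|)$. The energy balance gives $|z_t-\bar z_t|^2\le Ct\phi_1^2$. So the entropy stays above a fixed fraction of its initial value for $t\le c/\phi_1^2$. If entropy is always halved in time $T$, it falls below that fraction within a bounded multiple of $T$. Hence $T\ge c/\phi_1^2$.
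\end{proof}

\appendix
\section{Gaussian change of variables}\label{app:harnack}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
\emph{Control directions.} Let $T=T_c=L_1N^2$, with $L_1$ to be chosen. For $y\in\R^{2N}$ put
\[
 u^y_t=\mathsf t\,e^{(t-T)A_\infty}R^\top y,\qquad \mathcal V_t=Re^{(t-T)A_\infty}R^\top .
\]
Then $\int_0^T|u^y|^2\le CT|y|^2$. By \eqref{eq:trace}, the harmonic chain started from zero with control $u^y$ is at $\mathcal J_t^0y$ at time $t$, where $\mathcal J^0_t=\mathcal V_t-e^{tA}\mathcal V_0$. Lemma~\ref{lem:dispersion} gives
\[
 \norm{\mathcal J_T^0-I}_{\HS}\le CL_1^{-1/2},\qquad \int_0^T\norm{\mathcal J^0_t}_{\HS}\dd t\le CN\sqrt T .
\]
Fix $L_1$ so that the first bound is at most $\frac1{10}$. Then $y\mapsto u^y$ is injective. Define the positive definite matrix $Q$ by $y^\top Qy=\int_0^T|u^y|^2$, so that $Q\le CN^2I$.

\emph{Conditioning.} Following \cite{Lu}, decompose the noise as $\mathsf B=\mathsf B^\perp+\int_0^\cdot u^\xi$, where $\xi\sim\mathcal N(0,Q^{-1})$ is independent of $\mathsf B^\perp$. Fix $\mathsf B^\perp$, and let $\Phi_z(\xi)$ be the state at time $T$ of the chain started from $z$. The linearized propagator is bounded on $[0,T]$, by \eqref{eq:energy}. Duhamel's formula therefore gives
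\[
 \norm{D\Phi_z(\xi)-\mathcal J_T^0}_{\HS}\le C\delta\int_0^T\norm{\mathcal J^0_t}_{\HS}\dd t\le C\theta,\qquad
 |\Phi_z(\xi)-\Phi_{z'}(\xi)|\le C|z-z'| .
\]
For small $\theta$ we have $\norm{D\Phi_z-I}\le\frac15$, so $\Phi_z$ is a global $C^1$ diffeomorphism. This proves the assertion on densities. The map $h=\Phi_{z'}^{-1}\circ\Phi_z-\mathrm{id}$ satisfies
\[
 |h|\le C|z-z'|,\qquad \norm{Dh}_{\HS}\le C\theta\le\tfrac12 .
\]
The second bound holds because $Dh=(D\Phi_{z'})^{-1}(D\Phi_z-D\Phi_{z'})$, and both Jacobians, at any points, are within $C\theta$ of $\mathcal J_T^0$.

\emph{Change of variables.} Both maps $\mathrm{id}\pm h$ are diffeomorphisms. Put
\[
 \mathcal L_\pm=\det(I\pm Dh)\exp\bigl(\mp\xi^\top Qh-\tfrac12h^\top Qh\bigr).
\]
Then $\E[F(\xi\pm h)\mathcal L_\pm]=\E F(\xi)$ for every measurable $F\ge0$. In particular $\E\mathcal L_-=1$. Moreover,
\[
 \mathcal L_+\mathcal L_-=\det\bigl(I-(Dh)^2\bigr)e^{-h^\top Qh}\ge\exp\bigl(-C\theta^2-CN^2|z-z'|^2\bigr),
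\]
because $|\log\det(I-M^2)|\le2\norm M_{\HS}^2$ when $\norm M_{\HS}\le\frac12$. Since $\Phi_z(\xi)=\Phi_{z'}(\xi+h)$, Cauchy--Schwarz gives
\[
 \bigl(\E\phi(\Phi_z(\xi))\bigr)^2\le\E\bigl[\phi^2(\Phi_{z'}(\xi+h))\mathcal L_+\bigr]\,\E\mathcal L_+^{-1}
 \le\E\phi^2(\Phi_{z'}(\xi))\,e^{C\theta^2+CN^2|z-z'|^2}.
\]
Averaging over $\mathsf B^\perp$ and applying Jensen's inequality completes the proof.
\end{proof}

\end{document}
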